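\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\rep}{\mathsf{rep}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\cHom}{\mathcal{H}om}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Formal structures and moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Le Bruyn and Van de Weyer put a noncommutative formal structure on every
representation scheme. We study the same question for the quotients. If the
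non-simple representations of a quiver have codimension at least three, then
the variety of simple representations has a formal structure exactly when the
dimension vector has an entry equal to one, and the bound three is optimal.
We give a version for stable representations, and complete answers for free
algebras and for Kronecker moduli of coprime dimension vector. We also show
that, outside four small cases, moduli spaces of stable bundles of rank
$\geq 2$ on a curve of genus $\geq 2$ have no formal structure. This disproves
a statement of Kapranov and answers a problem of Toda in the negative.
\end{abstract}

\maketitle

\section{Introduction.}

Let $B$ be an associative $\C$-algebra and let $F^dB$ be the ideal generated
by all expressions involving $d$ commutator brackets, so that
$B/F^1B=B_{ab}$. Write $\mathsf{N}_d$ for the category of algebras with
$F^{d+1}B=0$, and call $B$ \emph{NC-nilpotent} if it lies in some
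$\mathsf{N}_d$. A finitely generated algebra in $\mathsf{N}_d$ is
\emph{$d$-smooth} if morphisms out of it lift along nilpotent extensions in
$\mathsf{N}_d$. It suffices to test \emph{central} extensions, those whose
kernel is central and of square zero \cite[1.4.3]{Kap}.

An NC-nilpotent algebra localizes to a sheaf on the spectrum of its
abelianization. A \emph{$d$-smooth thickening} of a smooth variety $M$ is a
sheaf of algebras with abelianization $\cO_M$ which arises locally in this way
from $d$-smooth algebras. A \emph{formal structure} on $M$, also called an
NC-smooth thickening, is a compatible system of such thickenings for all $d$.
We use the indexing of \cite{Kap}; that of \cite{LV} is shifted by one.

Kapranov showed that a smooth affine variety has a formal structure, unique up
to isomorphism \cite[1.6.1]{Kap}. The main theorem of Le Bruyn and Van de Weyer
\cite[Thm.~3.3]{LV} extends this construction functorially to the
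representation schemes $\rep_n\,A$, and the resulting sheaf is
$GL_n$-equivariant. It is then natural to ask for a formal structure on the
quotients which classify simple or stable representations. These are rarely
affine.

For smooth moduli spaces of vector bundles, existence was asserted in
\cite[\S 5.4]{Kap}. Polishchuk and Tu found a gap in the proof
\cite[Rem.~4.1.4]{PT}, and Toda posed the question again
\cite[Problem~1.1]{Toda}. For moduli of sheaves and of quiver representations,
Toda constructed local thickenings together with gluing isomorphisms which are
not required to satisfy the cocycle condition. He obtained genuine thickenings
after adding a framing. Dyer and Polishchuk \cite{DP} constructed thickenings
by algebroids instead of sheaves of algebras. These results leave open whether
the unframed spaces have any formal structure, modular or not.

All our positive results come from the following elementary construction.

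\begin{example}\label{ci}
Let $X$ be the open set on which the equations $f_1=\dots=f_k=0$ in
$\mathbb{A}^N$ have independent differentials. Lift the $f_i$ to noncommutative
polynomials $\tilde f_i$, and put
$A=\C\langle x_1,\dots,x_N\rangle/(\tilde f_1,\dots,\tilde f_k)$. We claim
that the microlocal sheaf of $A$ \cite[\S 2]{LV} is a formal structure on $X$.

Modulo $F^{d+1}$, its sections over a principal open set $X(g)\subset X$
represent the functor on $\mathsf{N}_d$ of tuples $b\in B^N$ such that
$\tilde f(b)=0$ and $g(b_{ab})$ is invertible. Let $B\to B/I$ be a central
extension, and lift such a tuple over $B/I$ to an arbitrary $b\in B^N$. Then
$\tilde f(b)\in I^{\oplus k}$, and
\[
\tilde f(b+\epsilon)=\tilde f(b)+df(\epsilon)
\qquad\text{for }\epsilon\in I^{\oplus N}.
\]
The Jacobian matrix $df$ has a right inverse over $X(g)$, so $b$ can be
corrected to a solution.
\end{example}

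We show that moduli spaces usually have no formal structure, and that the
failure occurs at second order. For a quiver, the deciding condition is whether
the dimension vector has an entry $1$ (Theorem~\ref{quiver}). The variety of
simple $n$-dimensional representations of the free algebra on $m\geq2$
generators has a formal structure if and only if $(m-1)(n-1)\leq 2$
(Theorem~\ref{free}). A Kronecker moduli space of coprime dimension vector has
one if and only if it is a Grassmannian (Theorem~\ref{kronecker}). Moduli of
stable bundles of rank $r\geq2$ and degree $d$ on a curve of genus $g\geq2$
have none (Theorem~\ref{curves}) unless
\[
(g,\ r,\ d \bmod r)\in\{(2,2,0),\ (2,2,1),\ (3,2,0),\ (2,3,0)\}.
\]
In the first of these four cases a formal structure exists. We have not decided
the other three. Nor do we know whether the condition on nilpotent
endomorphisms in Theorem~\ref{quiver}, which concerns only non-zero stability
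parameters and codimension exactly three, can be dropped.

In section two we recall Kapranov's criterion, by which a second order
thickening gives an associative product on the shifted tangent bundle. In
section three we extend this product from the moduli space to the ambient
stack, where it turns the Lie algebra of every stabilizer into an associative
algebra. Section four applies this to quivers and section five to vector
bundles.

\section{Products on the tangent complex.}

Let $M$ be a smooth variety and put $\ft=T_M[-1]$. The Atiyah class of $T_M$ is
a Lie bracket $\ft\otimes\ft\to\ft$ in the derived category \cite{KapRW}.
Suppose that $M$ has a $2$-smooth thickening. We recall from
\cite[Thm.~4.5.3]{Kap} why this bracket is then a commutator.

Let $B$ be the sections of the thickening over an affine open set $U$, and let
$I$ be the kernel of $\C[U]\otimes B\to\C[U]$. The algebras
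$(\C[U]\otimes B)/I^4$ glue to a sheaf $\mathcal J$ of $\cO_M$-algebras, and
$I/I^2=\Omega_M$. The fibre of $\mathcal J$ at $x$ is $B/\mathfrak m_x^4$.
Since $F^3B\subset\mathfrak m_x^4$, this is the free algebra on $\dim M$
generators truncated above degree three \cite[1.5.1]{Kap}. Local splittings of
$I/I^4\to\Omega_M$ therefore identify $\mathcal J$ with the truncated tensor
algebra of $\Omega_M$. The transition maps have the form
\[
\omega\mapsto\omega+a_{ij}(\omega)+b_{ij}(\omega),\qquad
a_{ij}(\omega)\in\Omega_M^{\otimes2},\quad
b_{ij}(\omega)\in\Omega_M^{\otimes3}.
\]
The cocycle condition says that $(a_{ij})$ is a cocycle and that
$(a_{ij}\otimes1+1\otimes a_{ij})\,a_{jk}$ is a coboundary. The abelianization
of $\mathcal J$ is the usual sheaf of jets, so the symmetrization of $(a_{ij})$
is the Atiyah class, up to a non-zero constant which we absorb by rescaling.
Now view $(a_{ij})$ as an element of
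\[
H^1(M,\cHom(T_M\otimes T_M,T_M))=\Hom(\ft\otimes\ft,\ft).
\]
The shift turns the coboundary condition into associativity and symmetrization
into the commutator. We obtain

\begin{proposition}[Kapranov]\label{kap}
If $M$ has a $2$-smooth thickening, then $T_M[-1]$ has an associative product
in the derived category whose commutator is the Atiyah bracket.
\end{proposition}

Let now a connected linear algebraic group $G$ act on a smooth variety $R$. The
shifted tangent complex of the stack $[R/G]$ is
\[
\ft=(\fg\otimes\cO_R\longrightarrow T_R),\qquad\text{in degrees $0$ and $1$.}
\]
Its fibre at a point $x$ has $H^0(\ft_x)=\fg_x$, the Lie algebra of the
stabilizer $G_x$, and $H^1(\ft_x)=T_xR/\fg x$.

The Atiyah class exists on algebraic stacks. It is natural in the complex and
compatible with tensor products and pullbacks \cite{Kuhn}, and it gives $\ft$ a
bracket satisfying the Jacobi identity \cite{Hen}. On a classifying stack $BH$
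the Atiyah class of a representation is the action of the Lie algebra of $H$.
Pulling back along $BG_x\to[R/G]$, we see that, with a suitable overall sign,
\begin{equation}\label{action}
[\xi,-]\text{ is the natural action of }\xi\in\fg_x\text{ on }H^*(\ft_x).
\end{equation}

Call an invariant open set $U\subset R$ \emph{associative} if there is an
associative product $\ft\otimes\ft\to\ft$ in the derived category of $[U/G]$
whose commutator is the bracket. At each $x\in U$ such a product makes
$H^*(\ft_x)$ a graded associative algebra, possibly without unit, on which
$G_x$ acts by automorphisms. In particular $\fg_x$ is the commutator Lie
algebra of an associative algebra. This is a real restriction.

\begin{lemma}\label{lie}
If $k\geq1$ and $n_1,\dots,n_k\geq2$, then
$\mathfrak l=(\mathfrak{gl}_{n_1}\oplus\dots\oplus\mathfrak{gl}_{n_k})/\C$ is
not the commutator Lie algebra of an associative algebra.
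\end{lemma}

\begin{proof}
The Lie algebra $\mathfrak l$ is reductive, with $k$ simple factors and a centre
of dimension $k-1$. The radical $J$ of an associative structure would be a
nilpotent Lie ideal, hence central. So $\mathfrak l/J$ would have $k$ simple
factors and a centre of dimension at most $k-1$. But $\mathfrak l/J$ is a
product of matrix algebras. There must be at least $k$ of them, and each
contributes one dimension to the centre.
\end{proof}

\section{Extension to the stack.}

Let $U\subset U'$ be invariant open subsets of $R$, let $Y=U'\setminus U$, and
suppose that $U$ is associative. We give three situations in which the product
extends and $U'$ is associative.

Put $K_p=\cHom(\ft^{\otimes p},\ft)$, a complex of equivariant vector bundles in
degrees $\geq -p$. Products lie in $H^0(K_2)$ and associators in $H^0(K_3)$.
Writing $H^i_Y$ for local cohomology on $[U'/G]$, we have the exact sequence
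\[
H^0_Y(K_p)\to H^0([U'/G],K_p)\to H^0([U/G],K_p)\to H^1_Y(K_p).
\]
If $H^0_Y(K_2)=H^1_Y(K_2)=0$, the product extends uniquely and its commutator
is still the bracket. Its associator then comes from a class in $H^0_Y(K_3)$.
Recall that a vector bundle has no local cohomology in degrees below the
codimension.

\medskip\noindent
\emph{First case: $Y$ has codimension at least four.} Then $H^i_Y(K_p)=0$ for
$i<4-p$, and all three groups vanish.

\medskip\noindent
\emph{Second case: $Y$ has codimension three and its points have finite
stabilizers.} Near $Y$, the complex $K_p$ is quasi-isomorphic to a vector bundle
placed in degree $1-p$. So again $H^i_Y(K_p)=0$ for $i<4-p$.

\medskip
For the last case we need a definition. A smooth point $z$ of an invariant
subvariety $Y$ of codimension three is \emph{of type $\PP^2$} if its stabilizer
is $H\simeq\C^*$ and the following holds. For $N=\C^3$ with $H$ acting by
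weight one, there is an $H$-equivariant morphism $\sigma:N\to R$ with
$\sigma(0)=z$, transversal to $Y$ at $0$, such that $H$ acts trivially on
$S=H^1(\ft_z)/N$. By equivariance $\sigma$ maps $N$ into $U'$ and
$\sigma^{-1}(Y)=\{0\}$.

\medskip\noindent
\emph{Third case: $Y$ is smooth of codimension three and all its points are of
type $\PP^2$.} Let $\mathcal N$ be the normal bundle of $Y$. We filter local
cohomology by the order of the pole, as in \cite{Tel}. The graded pieces are
$K_p|_Y\otimes\det\mathcal N\otimes S^k\mathcal N[-3]$ for $k\geq0$. Hence
$H^i_Y(K_p)=0$ for $i<3-p$, and $H^{3-p}_Y(K_p)$ is filtered by spaces of
invariant sections of the bundles with fibres
\[
\Hom(H^1(\ft_z)^{\otimes p},\fg_z)\otimes\det N\otimes S^kN .
\]
The weights of $H$ on this space are at least $3+k-p$. For $p=2$ there are no
invariants, so the product extends. For $p=3$ invariants occur only when $k=0$.
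So the associator is the image of a class $\xi\in H^0_Y(K_3)$ which is determined
by its values
\[
\xi(z)\in (N^*)^{\otimes3}\otimes\det N,\qquad z\in Y.
\]
The symmetric group $S_3$ acts on $K_3$. The antisymmetrization of the
associator vanishes by the Jacobi identity. We may therefore choose $\xi$ with
zero antisymmetric component. We will show that then $\xi(z)=0$ for all $z$.

Pull back along $\sigma:[N/H]\to[U'/G]$. The shifted tangent complex of $[N/H]$
is $\fn=(\cO h\to N\otimes\cO)$, where $h$ is the standard generator of the Lie
algebra of $H$ and $dh$ is the Euler field. By the graded Nakayama lemma, the
cone of $\fn\to\sigma^*\ft$ is $S\otimes\cO[-1]$. Equivariant bundles on $N$ are
projective objects, so $H^2([N/H],\fn)=0$ and
\[
\sigma^*\ft\simeq\fn\oplus(S\otimes\cO)[-1].
\]
For the same reason the product is represented by an equivariant chain map.
There is no non-zero equivariant map from $N\otimes\cO$ to $S\otimes\cO$. So
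$\fn$ is closed under the product, which is given there by
\[
h\cdot h=ch,\qquad h\cdot n=\lambda n,\qquad n\cdot h=\rho n,
\]
with constant $c\in\C$ and $\lambda,\rho\in\End(N)$. Compatibility with the
differential gives $\lambda+\rho=c$, and \eqref{action} gives $\lambda-\rho=1$.
Thus $\lambda$ and $\rho$ are scalars. The only components of the associator on
$\fn$ which can be non-zero are
\[
(h,h,n)\mapsto\lambda\rho\,n,\qquad (n,h,h)\mapsto-\lambda\rho\,n.
\]
Its supertrace over the last argument is $-3\lambda\rho\,\epsilon\otimes\epsilon$,
where $\epsilon:\fn\to\cO$ sends $h$ to $1$. On $(N\setminus0)/H=\PP^2$ the
associator vanishes, while $\epsilon$ is, up to sign, the hyperplane class in
$H^1(\PP^2,\Omega)$, whose square is non-zero. Hence $\lambda\rho=0$, and the
product on $\fn$ is associative on all of $[N/H]$.

By transversality, $\xi(z)$ is the class
$\sigma^*\xi\in H^0_{\{0\}}(\sigma^*K_3)$. By its weights, it lies in the
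summand belonging to $\cHom(\fn^{\otimes3},\fn)$. We have just seen that its
image in the global cohomology of that summand is zero. It therefore comes from
\[
H^{-1}(\PP^2,\cHom(\fn^{\otimes3},\fn))=H^1(\PP^2,\Omega^{\otimes3}\otimes T).
\]
On $\PP^2$ we have
$\Omega^{\otimes3}=S^3\Omega\oplus(\Omega\otimes\omega)^{\oplus2}$, with $\omega$
the canonical bundle. The tangent bundle of $\PP^2$ is rigid, so Serre duality
gives $H^1(\Omega\otimes\omega\otimes T)=0$. Only $S^3\Omega$ contributes, and
because of the shift this is the antisymmetric component of
$\cHom(\fn^{\otimes3},\fn)$. By our choice of $\xi$ we get $\xi(z)=0$. So $U'$
is associative in the third case too.

\medskip
Together with Proposition~\ref{kap}, the three cases give

\begin{theorem}\label{extension}
Let $U\subset R$ be an invariant open set which is a principal $G$-bundle over
a variety $M$. Suppose that $Z=R\setminus U$ has codimension at least three,
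and that a general point of each component of codimension three has finite
stabilizer or is of type $\PP^2$. If $M$ has a $2$-smooth thickening, then the
resulting product on $T_M[-1]$ extends to $[R/G]$, and $R$ is associative.
\end{theorem}

\begin{proof}
Remove from $Z$ a closed invariant subset of codimension at least four, so that
the rest is a disjoint union of smooth subvarieties as in the second and third
cases. Extend the product over these one at a time, and then over the removed
subset by the first case.
\end{proof}

If $A$ is an affine formally smooth algebra, then $\rep_n\,A$ is smooth
\cite[Prop.~3.1]{LV}. In $PGL_n$, the stabilizer of a semisimple representation
with multiplicities $n_1,\dots,n_k$ has the Lie algebra of Lemma~\ref{lie}.
We conclude:

\begin{corollary}
Let $A$ be affine and formally smooth, and let $R$ be a component of $\rep_n\,A$
in which the non-simple representations have codimension at least four. If the
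variety of isomorphism classes of simple representations in $R$ has a
$2$-smooth thickening, then every semisimple representation in $R$ has a simple
summand of multiplicity one.
\end{corollary}

\section{Path algebras of quivers.}

Let $Q$ be a quiver and $\alpha$ a dimension vector with all $\alpha_i\geq1$.
Take $R=\rep_\alpha\,Q$ and $G=GL(\alpha)/\C^*$. For $V\in R$ we have
$H^0(\ft_V)=\End(V)/\C$ and $H^1(\ft_V)=\Ext^1(V,V)$.

Fix an integral linear form $\theta$ with $\theta(\alpha)=0$. A representation
is \emph{stable} if $\theta$ is positive on all its proper non-zero
subrepresentations \cite{King}. For $\theta=0$ this means that it is simple. We
assume that stable representations exist. They form a principal $G$-bundle over
a smooth variety $M_\theta(Q,\alpha)$, and we write $Z\subset R$ for their
complement.

We begin with existence. The mechanism is the one behind Kapranov's
Grassmannians \cite[\S5]{Kap} and Toda's framed moduli spaces \cite{Toda}, and
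we claim no novelty for it.

Suppose that $\alpha_1=1$. Then $G\simeq\prod_{i\neq1}GL_{\alpha_i}$, so for
every NC-nilpotent algebra $B$ there is a group $G(B)$ acting on the set $R(B)$
of tuples of matrices over $B$. Principal $G$-bundles are Zariski locally
trivial. So $M_\theta(Q,\alpha)$ is covered by affine open sets $X$ having a
section whose image is cut out, in a principal open subset of $R$, by
$k=\dim G$ equations $f_1,\dots,f_k$ with independent differentials.
Example~\ref{ci} gives a formal structure on $X$.

Let $v\in R(B)$ be such that $v_{ab}$ is stable and lies over $X$. We claim that
a unique $\gamma\in G(B)$ moves $v$ to a $B$-point of this formal structure. The
claim is clear for commutative $B$. We proceed by induction along central
extensions $B\to B/I$ with $I\subset F^1B$. Replacing $\gamma$ by
$(1+\xi)\gamma$, with $\xi\in\fg\otimes I$, changes $\tilde f(\gamma v)$ by
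$df(\xi\cdot(\gamma v)_{ab})$. The resulting map $\fg\otimes I\to I^{\oplus k}$
is bijective, because the section is transversal to the orbits. This proves the
claim.

Hence the formal structure on $X$ represents the functor of $G(B)$-orbits of
such $v$, and likewise over open subsets of $X$. This functor does not depend
on any choices. So the local structures glue, proving

\begin{proposition}\label{exists}
If some $\alpha_i$ equals $1$, then $M_\theta(Q,\alpha)$ has a formal structure.
\end{proposition}

For the converse we must understand the components of $Z$ of codimension three.

\begin{lemma}\label{type}
Let $Y$ be a component of $Z$ of codimension three whose general point $z$ has
no non-zero nilpotent endomorphism. Then $z$ has trivial stabilizer or is of
type $\PP^2$.
\end{lemma}

\begin{proof}
We have $\End(z)\simeq\C^s$ and $z=V_1\oplus\dots\oplus V_s$. Assume $s\geq2$,
and let $D\subset R$ be the linear space of representations which are block
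diagonal for this decomposition. The set $GD$ is irreducible and contained in
$Z$. As $z$ is general, $GD$ is dense in $Y$, and by generic smoothness we may
assume that $T_zZ=\fg z+D$. The normal space to $Z$ at $z$ is then
$\bigoplus_{i\neq j}\Ext^1(V_i,V_j)$.

Let $W$ be the sum of a non-empty proper subset of the $V_i$, with
$\theta(W)\leq0$. All representations preserving the subspace $W$ lie in $Z$.
So for $i\neq j$ we have $\Ext^1(V_i,V_j)=0$ unless $V_i\subset W$ and
$V_j\not\subset W$. If $s\geq3$, choose $l\notin\{i,j\}$ and take for $W$ either
$V_l$ or the sum of the other summands. This shows that the normal space is
zero, which is absurd.

Thus $s=2$ and, say, $\theta(V_1)\leq0$. The normal space is
$N=\Ext^1(V_1,V_2)$, and $\Ext^1(V_2,V_1)=0$. Let $H$ act by scaling $V_2$, lift
$N$ to a space of off-diagonal blocks in $R$, and put $\sigma(n)=z+n$.
\end{proof}

\begin{lemma}\label{simple}
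If $\theta=0$ and all $\alpha_i\geq2$, then every component $Y$ of $Z$ of
codimension three satisfies the hypothesis of Lemma~\ref{type}.
\end{lemma}

\begin{proof}
Let $z\in Y$ be general. The representations having a filtration with the same
dimension vectors as a composition series of $z$ form an irreducible subset of
$Z$, which must be dense in $Y$. So the composition factors of $z$ are general
simple representations, chosen independently. A repeated factor therefore has a
dense orbit in its representation space. That orbit is also closed, so the
space is zero. Hence a repeated factor is the one-dimensional representation
$S_i$ at a vertex without loops.

Suppose that $z$ has an endomorphism $x\neq0$ with $x^2=0$. Every composition
factor of the image of $x$ occurs twice in $z$. This image is both a
subrepresentation and a quotient of $z$. So $z$ has a subrepresentation $S_i$
and a quotient $S_j$, with no loops at $i$ or $j$.

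It follows that $Y$ equals each of two irreducible determinantal varieties: the
one where the total map leaving $i$ is not injective, and the one where the
total map entering $j$ is not surjective. As the codimension is three, these
matrices have sizes $(\alpha_i+2)\times\alpha_i$ and
$\alpha_j\times(\alpha_j+2)$. If there are $t$ arrows from $i$ to $j$, then
$t\alpha_j\leq\alpha_i+2$ and $t\alpha_i\leq\alpha_j+2$, whence $t\leq2$. Take a
general representation killing the first basis vector at $i$. Its second matrix
has $t$ zero columns and at least $\alpha_j$ general ones, so it is surjective.
The two varieties are thus different, a contradiction.
\end{proof}

The stabilizer of the zero representation is all of $G$. If every $\alpha_i$ is
at least two, Lemma~\ref{lie} therefore shows that $R$ is not associative.
Combining this with Theorem~\ref{extension}, Proposition~\ref{exists} and the
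last two lemmas, we conclude:

\begin{theorem}\label{quiver}
Suppose that the non-stable representations have codimension at least three in
$\rep_\alpha\,Q$. If $\theta\neq0$, suppose also that the representations with
a non-zero nilpotent endomorphism have codimension at least four. Then the
following are equivalent.
\begin{enumerate}
\item $M_\theta(Q,\alpha)$ has a formal structure.
\item $M_\theta(Q,\alpha)$ has a $2$-smooth thickening.
\item Some $\alpha_i$ equals $1$.
\end{enumerate}
\end{theorem}

A representation with a non-zero nilpotent endomorphism is not stable. So the
second assumption is automatic when $Z$ has codimension at least four.

\medskip
Consider the free algebra on $m\geq2$ generators, that is, the quiver with one
vertex and $m$ loops. The $n$-dimensional representations with an invariant
subspace of dimension $k$ have codimension at least $(m-1)k(n-k)$. So
Theorem~\ref{quiver} excludes a $2$-smooth thickening when $(m-1)(n-1)\geq3$.

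For $n=1$ the quotient is an affine space. The remaining pairs are
$(m,n)=(2,2)$, $(3,2)$ and $(2,3)$. For these, the quotient of the
representation space by $GL_n$ is respectively $\mathbb{A}^5$, a hypersurface in
$\mathbb{A}^{10}$ and a hypersurface in $\mathbb{A}^{11}$, see \cite{LT,Ter}.
The simple representations form a smooth open subset, and Example~\ref{ci}
applies. We have proved

\begin{theorem}\label{free}
Let $m\geq2$. The variety of isomorphism classes of simple $n$-dimensional
representations of $\C\langle x_1,\dots,x_m\rangle$ has a formal structure if
and only if $(m-1)(n-1)\leq2$. Otherwise it has no $2$-smooth thickening.
\end{theorem}

The pairs $(3,2)$ and $(2,3)$ show that codimension three in
Theorem~\ref{quiver} cannot be lowered to two.

\medskip
Next take the Kronecker quiver, with $m\geq3$ arrows from one vertex to another.
For $\alpha=(a,b)$ coprime and $\theta=(-b,a)$, the moduli space $N(a,b)$ is
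smooth and projective. We assume that it has positive dimension. Duality and
reflection give isomorphisms $N(a,b)\simeq N(b,a)\simeq N(a,ma-b)$
\cite{Drezet}. Minimizing $a+b$, we reach a \emph{reduced} pair, one with
$a\leq b\leq ma/2$. If $a=1$ the space is a Grassmannian.

Suppose that $(a,b)$ is reduced and $a\geq2$, so that $a<b$. A destabilizing
subrepresentation has dimension vector $(x,b-y)$, where
\[
a(b-y)<bx,\qquad\text{or equivalently}\qquad b(a-x)<ay .
\]
In particular $x,y\geq1$. The representations having such a subrepresentation
form an irreducible set of codimension at least
\[
f=mxy-x(a-x)-y(b-y)>xy\Big(m-\frac ab-\frac ba\Big)\geq\frac56\,xy .
\]
Thus $f\geq4$ when $xy\geq4$. If $y=1$, then $x=a$ and $f=ma-b+1\geq4$. It
remains to treat $x=1$ and $y\in\{2,3\}$. Put $e=b-y$. Then $(a-1)e<y$ and
$f=my-(a-1)-ye$.
\begin{itemize}
\item If $e=0$, then $a<y$ and $f\geq(m-1)y+2\geq6$.
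\item If $e=1$, then $a\leq y$ and $f\geq(m-2)y+1$. So $f\geq4$ unless $m=3$,
$(a,b)=(2,3)$ and $y=2$, in which case $f=3$.
\item If $e\geq2$, then $(a,b,y)=(2,5,3)$, so $m\geq5$ and $f=3m-7\geq8$.
\end{itemize}
In the exceptional case the subrepresentation $V_1$ has dimension $(1,1)$ and is
given by a linear form $\ell$ on $\C^3$. The quotient $V_2$ has dimension
$(1,2)$ and is given by a surjection $\C^3\to\C^2$. In general $\ell$ does not
vanish on the kernel of this surjection, and then
$\Hom(V_1,V_2)=\Hom(V_2,V_1)=0$. The Euler form gives $\Ext^1(V_2,V_1)=0$. So
the general point of this locus is $V_1\oplus V_2$, with endomorphism algebra
$\C\times\C$. Theorem~\ref{quiver} therefore applies in all cases.

\begin{theorem}\label{kronecker}
For a Kronecker moduli space $N(a,b)$ as above, the following are equivalent:
it has a formal structure; it has a $2$-smooth thickening; its reduced pair has
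$a=1$; it is a Grassmannian.
\end{theorem}

\section{Vector bundles on curves.}

Let $C$ be a smooth projective curve of genus $g\geq2$, and let $r\geq2$. Let
$M$ be either the moduli space $U(r,d)$ of stable bundles of rank $r$ and degree
$d$, or its subvariety $SU(r,\Lambda)$ of bundles with determinant $\Lambda$. We
assume that
\begin{equation}\label{range}
(r-1)(g-1)\geq3,\qquad\text{or}\qquad (r-1)(g-1)=2\ \text{ and }\ r\nmid d .
\end{equation}

For large $n$, let $R_n$ be the usual open subset of a Quot scheme. It
parametrizes the bundles $E$ for which $E(n)$ is globally generated and has no
$H^1$, together with a basis of $H^0(E(n))$ up to scalars. In the case of
$SU(r,\Lambda)$ we also require $\det E\simeq\Lambda$. This is a smooth variety
with an action of a projective linear group $G$, and its stable locus is a
principal $G$-bundle over $M$. Any given bundle occurs in $R_n$ for large $n$.
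We have $H^0(\ft_E)=\End(E)/\C$, and $H^1(\ft_E)$ is $\Ext^1(E,E)$ or, when the
determinant is fixed, its trace-free part.

We first check the hypotheses of Theorem~\ref{extension}. A non-stable bundle is
an extension
\[
0\to F_1\to E\to F_2\to0,\qquad \delta=r_2d_1-r_1d_2\geq0,
\]
where $F_i$ has rank $r_i>0$ and degree $d_i$. The extensions of a given
numerical type form an irreducible stack. By Riemann--Roch, its dimension is
less than that of the stack of all bundles by $r_1r_2(g-1)+\delta$. By
\eqref{range} this number is at least three.

Suppose it equals three, and take $F_1$ and $F_2$ general. They are stable and
non-isomorphic, so $\Hom(F_1,F_2)=0$. If $\delta=0$, then $\Hom(F_2,F_1)=0$ for
the same reason. Otherwise $\delta=1$ and $r_1r_2(g-1)=2$. Then
$F_2^*\otimes F_1$ is a general bundle of degree one, of rank one in genus three
or of rank two in genus two. It has no sections, as one sees by specializing to
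a sum of general line bundles of degrees at most one. In both cases
$\chi(F_2^*\otimes F_1)<0$, so non-split extensions exist, and these have only
scalar endomorphisms.

Thus the non-stable bundles have codimension at least three, and the bundles
with non-scalar endomorphisms have codimension at least four. Both loci are
invariant under twisting by line bundles of degree zero, so the same bounds hold
with fixed determinant.

Now suppose that $M$ has a $2$-smooth thickening. By Theorem~\ref{extension},
the product on $T_M[-1]$ extends to every $[R_n/G]$. We derive a contradiction.

If $e=\gcd(r,d)\geq2$, consider $E=F^{\oplus e}$ with $F$ stable, and with
$(\det F)^e\simeq\Lambda$ if the determinant is fixed. Then
$\fg_E=\mathfrak{gl}_e/\C$, contrary to Lemma~\ref{lie}.

If $r$ and $d$ are coprime, we compare different points of the stack. The
supertraces of left and right multiplication are morphisms $\ft\to\cO$. Let
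$\kappa_+$ be their sum and $\kappa_-$ their difference. For $k\in\mathbb Z$
take
\[
E_k=L\oplus F,
\]
where $L$ is a line bundle of degree $k$ and $F$ is stable of rank $r-1$ and
degree $d-k$, with $L\otimes\det F\simeq\Lambda$ if required. Let
$h\in\fg_{E_k}$ be the class of the projection onto $L$. It grades
$H^*(\ft_{E_k})$ with weights $-1,0,1$. The parts of weight $1$ and $-1$ have
Euler characteristics
\[
\chi_{\pm1}=-(r-1)(g-1)\pm(rk-d).
\]
By \eqref{action} we get
\begin{equation}\label{minus}
\kappa_-(h)=\chi_1-\chi_{-1}=2(rk-d).
\end{equation}

The weight zero part of $\fg_{E_k}$ is $\C h$, so $h\cdot h=ch$ for some
$c\in\C$. Let $\lambda$ and $\rho$ be left and right multiplication by $h$. They
preserve the weights, and by associativity they commute and satisfy
$\lambda^2=c\lambda$ and $\rho^2=c\rho$. On the part of weight $w$ we have
$\lambda-\rho=w$. Some non-zero weight occurs, since $\chi_1+\chi_{-1}\neq0$.
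Therefore $c=\pm1$, and $\lambda+\rho=c$ on the parts of weight $\pm1$. On
$\C h$ we have $\lambda+\rho=2c$. On the weight zero part of $H^1(\ft_{E_k})$,
which has dimension at most $r^2g$, we have $\lambda=\rho$. If $j$ is the rank
of $\lambda$ there, then
\begin{equation}\label{plus}
\kappa_+(h)=-2c\,\big((r-1)(g-1)-1+j\big),\qquad 0\leq j\leq r^2g .
\end{equation}
By \eqref{range}, this number is non-zero. It is bounded independently of $k$.

On the other hand, the restriction map
\[
\Hom_{[R_n/G]}(\ft,\cO)\longrightarrow H^1(M,\Omega_M)
\]
is injective, because the dual of $\ft$ lives in degrees $\geq-1$ and the
non-stable locus has codimension at least two. The smooth projective variety
$SU(r,\Lambda)$ has Betti numbers $b_1=0$ and $b_2=1$ \cite[\S9]{AB}, and
$U(r,d)$ is a finite \'etale quotient of $SU(r,\Lambda)\times\mathrm{Jac}(C)$.
So in both cases the classes pulled back from $\mathrm{Pic}^d(C)$ by the
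determinant have codimension at most one in $H^1(M,\Omega_M)$.

These classes are defined on $[R_n/G]$. They vanish on $h$, since they factor
through the pullback of $T_{\mathrm{Pic}}[-1]$. By \eqref{minus}, $\kappa_-$ is
not one of them. Hence $\kappa_+-t\kappa_-$ is pulled back from
$\mathrm{Pic}^d(C)$ for some $t\in\C$. The number $t$ is determined by the
product on $M$, so it does not depend on $n$. It follows that
\[
\kappa_+(h)=2t(rk-d)\qquad\text{at $E_k$, for every $k$.}
\]
A multiple of $rk-d$ cannot be both non-zero and bounded, so this contradicts
\eqref{plus}. We conclude:

\begin{theorem}\label{curves}
Let $g\geq2$ and $r\geq2$, and suppose that $(g,r,d\bmod r)$ is none of
$(2,2,0)$, $(2,2,1)$, $(3,2,0)$, $(2,3,0)$. Then neither $U(r,d)$ nor
$SU(r,\Lambda)$ has a $2$-smooth thickening. In particular, neither has a formal
structure.
\end{theorem}

For coprime $r$ and $d$, the space $U(r,d)$ is a smooth projective fine moduli
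space of bundles with $\Ext^2(E,E)=0$. So the existence statement of
\cite[\S5.4]{Kap} is false. For these spaces, \cite[Problem~1.1]{Toda} asks for
an NC-scheme with abelianization $U(r,d)$ whose completed local rings are
algebras of noncommutative power series. The proof of Proposition~\ref{kap} uses
only this local property, so that problem has a negative answer as well.

\begin{example}
The first exception in Theorem~\ref{curves} is necessary. For $g=r=2$ and $d$
even, $SU(2,\Lambda)$ is the complement of a Kummer quartic in $\PP^3$
\cite{NR}. It is affine and so has a formal structure. It also has a
torsion-free connection, which by averaging we may take invariant under the
$2$-torsion subgroup of $\mathrm{Jac}(C)$. Together with the translation
invariant connection on $\mathrm{Jac}(C)$, this descends to $U(2,d)$. A smooth
variety with a torsion-free connection has a formal structure
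\cite[\S1.2]{PT}, so $U(2,d)$ has one too.

In the other three exceptional cases the non-stable bundles have codimension
two, and the method of section three does not apply.
\end{example}

\end{document}
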